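\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp convergence rate for optimal cuboids]{The sharp rate of convergence of cuboids optimising Laplacian eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gittins and Larson showed that the unit-measure cuboids in $\R^n$ which minimise the Dirichlet eigenvalue $\lambda_k$, or maximise the Neumann eigenvalue $\mu_k$, tend to the cube as $k\to\infty$. For $n\geq5$ they obtained the rate $O(k^{-1/(2n)})$. We prove that for every $n\geq 5$ the rate is $O(k^{-2/n})$, and that this order is attained for a positive proportion of all $k$. For another positive proportion of $k$ the cube itself is the only optimiser.

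The range of dimensions is also sharp. For $n=2,3,4$ the bound $O(k^{-2/n})$ is false, and the difference between the optimal eigenvalues and those of the cube is unbounded. For $n=3$ we improve the known rate by means of a new lattice point estimate for axis-parallel ellipsoids.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded Lipschitz domain. We list the eigenvalues of its Dirichlet and Neumann Laplacians, with multiplicity, as
\[
0<\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\dots,\qquad 0=\mu_0(\Omega)\leq\mu_1(\Omega)\leq\dots .
\]
The second term in Weyl's law suggests that, among domains of given measure, those which make $\lambda_k$ small or $\mu_k$ large should have nearly minimal perimeter when $k$ is large. This paper is about how fast that happens for cuboids.

\subsection{Asymptotic shape optimisation}
By a \emph{cuboid} we always mean a set $R=\prod_{j=1}^n(0,a_j)$ with $\prod_j a_j=1$, and $Q$ is the unit cube. Put
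\[
\lambda_k^*=\min_R\lambda_k(R),\qquad \mu_k^*=\max_R\mu_k(R).
\]
Both extrema are attained~\cite{GL}. We treat the two problems in parallel. In either of them, $R_k$ denotes an arbitrary optimal cuboid, $a_{n,k}^*\geq1$ denotes its longest side, and
\[
\Delta_k=\lambda_k(Q)-\lambda_k^*,\qquad\text{respectively}\qquad \Delta_k=\mu_k^*-\mu_k(Q).
\]

The convergence $R_k\to Q$ was proved by Antunes and Freitas~\cite{AF} for Dirichlet rectangles, by van den Berg, Bucur and Gittins~\cite{BBG} for Neumann rectangles, and by van den Berg and Gittins~\cite{BG} for the Dirichlet problem in $\R^3$. Gittins and Larson~\cite{GL} settled both problems in all dimensions. To state their result, let $\omega_n$ be the volume of the unit ball, and let $\theta_n$ be an exponent such that
\begin{equation}\label{theta}
\#\Bigl\{m\in\Z^n:\sum_j a_j^{-2}m_j^2\leq t^2\Bigr\}=\omega_nt^n\prod_ja_j+O(t^{\theta_n})
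\end{equation}
locally uniformly in $a_1,\dots,a_n>0$. Then, by \cite[Theorems 1.1--1.3]{GL},
\begin{equation}\label{GL}
a_{n,k}^*=1+O\bigl(k^{(\theta_n-n+1)/(2n)}\bigr),\qquad \Delta_k=O\bigl(k^{(\theta_n-n+2)/n}\bigr).
\end{equation}
The classical value $\theta_n=n(n-1)/(n+1)$ is admissible in every dimension (see~\cite{Herz}). For $n\geq5$ one may take $\theta_n=n-2$ by a theorem of G\"otze~\cite{Gotze}, which gives $a_{n,k}^*=1+O(k^{-1/(2n)})$ and $\Delta_k=O(1)$. Since $n-2$ is the smallest possible exponent, no progress on~\eqref{theta} can improve this rate.

\subsection{Eigenvalues of cuboids}
Write $\alpha_j=a_j^{-2}$ and $F_R(m)=\sum_j\alpha_jm_j^2$. The eigenvalues of $R$ are the numbers $\pi^2F_R(m)$, with $m\in\N^n$ in the Dirichlet case and $m\in(\N\cup\{0\})^n$ in the Neumann case. We measure the distance from $R$ to $Q$ by
\[
\delta(R)=\max_j|\log\alpha_j| .
\]
When $\delta(R)\leq1/2$, this is comparable to $\max_ja_j-1$. From $e^{-\delta(R)}F_Q\leq F_R\leq e^{\delta(R)}F_Q$ we see that corresponding eigenvalues of $R$ and $Q$ differ by a factor of at most $e^{\delta(R)}$. By Weyl's law for $Q$ and by~\eqref{GL}, it follows that for large $k$
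\begin{equation}\label{gap}
\lambda_k^*\asymp\mu_k^*\asymp k^{2/n},\qquad a_{n,k}^*-1\asymp\delta(R_k)\gg k^{-2/n}\Delta_k .
\end{equation}

\subsection{Main results}
All four theorems hold for both the Dirichlet and the Neumann problem.

\begin{theorem}\label{T1}
Let $n\geq5$. Then, as $k\to\infty$,
\[
a_{n,k}^*=1+O(k^{-2/n}).
\]
\end{theorem}

The next theorem shows that this order is exact. It also shows that, for most $k$, an optimiser is either equal to the cube or at distance of order $k^{-2/n}$ from it.

\begin{theorem}\label{T2}
Let $n\geq5$ and $\eps>0$. There is $c=c(n,\eps)>0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $k$ in a set of lower density at least $\frac12-\eps$, we have $\Delta_k\geq c$, and every optimiser satisfies $a_{n,k}^*\geq1+ck^{-2/n}$.
\item The set of $k$ for which some optimiser satisfies $1<a_{n,k}^*<1+ck^{-2/n}$ has upper density at most $\eps$.
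\end{enumerate}
Moreover, the set of $k$ for which $Q$ is the only optimiser has positive lower density.
\end{theorem}

One might hope that Theorem~\ref{T1} holds in all dimensions. It does not.

\begin{theorem}\label{T3}
Let $n\in\{2,3,4\}$, and put $g_2(k)=k^{1/4}$, $g_3(k)=(\log k)^{1/2}$ and $g_4(k)=\log\log k$. There are $c>0$ and infinitely many $k$ such that $\Delta_k\geq c\,g_n(k)$ and every optimiser satisfies
\[
a_{n,k}^*\geq1+c\,g_n(k)\,k^{-2/n}.
\]
\end{theorem}

Thus each of the statements $a_{n,k}^*=1+O(k^{-2/n})$ and $\Delta_k=O(1)$ holds if and only if $n\geq5$. The boundedness of $\Delta_k$ for $n<5$ was left open in~\cite{GL}.

In three dimensions,~\cite{GL} gives the rate $k^{-1/12}$. We improve this as follows.

\begin{theorem}\label{T4}
For every $\eps>0$, the exponent $\theta_3=\frac{33}{23}+\eps$ is admissible in~\eqref{theta}. Consequently, for $n=3$,
\[
a_{3,k}^*=1+O_\eps(k^{-13/138+\eps}),\qquad\Delta_k=O_\eps(k^{10/69+\eps}).
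\]
\end{theorem}

\subsection{Strategy of proof}
Consider the eigenvalues below $\pi^2x$, where $x\asymp k^{2/n}$, and let
\[
P(x,R)=\#\{m\in\Z^n:F_R(m)\leq x\}-\omega_nx^{n/2}.
\]
Moving a distance $\delta$ away from the cube worsens the perimeter term of the counting function by about $\delta^2x^{(n-1)/2}$. The method of~\cite{AF,GL} compares an optimiser with the cube, and balances this loss against an upper bound for $|P|$.

We show that for $n\geq5$ it is $P$, and not the perimeter, which finally confines the optimisers. If $\delta\to0$ but $x\delta\to\infty$, the multiple eigenvalues of the cube are spread out so much that $P=o(x^{n/2-1})$. On the other hand, for \emph{every} large $x$ there is a cuboid with $\delta\asymp1/x$ for which $P$ has the favourable sign and order $x^{n/2-1}$. We use this cuboid, rather than the cube, as the competitor. To find it we compute the limiting form of $P$ at the scale $\delta\asymp1/x$. Dimension five is a borderline case for this construction, and there we use the divergence of $\sum 1/p$ over the primes $p\equiv1\pmod4$.

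\subsection{Additional remarks}
The convergence theorem of~\cite{GL} has been extended from ellipsoids to more general convex bodies by Marshall~\cite{Marshall} and by Guo and Jiang~\cite{GJ}, following the planar work of Laugesen and Liu~\cite{LL}. For cuboids their rates do not improve on~\eqref{GL}, which is the best earlier bound that we know of. Local optimality of the cube has recently been studied by Osting and Viator~\cite{OV}. The last assertion of Theorem~\ref{T2} concerns global optimality among cuboids.

Several of our tools are classical. Lemma~\ref{L:theta} adapts to varying ellipsoids the method of Jarn\'ik~\cite{Jarnik} and of Jarn\'ik and Walfisz~\cite{JW}, who proved $P=o(x^{n/2-1})$ for a fixed irrational diagonal form in $n\geq5$ variables. Part (a) of that lemma is not new. Expansions of $P(x,Q)$ like the case $\beta=0$ of Lemma~\ref{L:profile} go back to Petersson; see~\cite{Walfisz}. In the proof of Theorem~\ref{T4}, the idea of grouping two of the three variables comes from the work of Vinogradov and Chen on the sphere problem.

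As far as we know, the best earlier exponent for arbitrary axis-parallel ellipsoids in $\R^3$ is Guo's $231/158=1.462\ldots$, proved for smooth convex bodies of positive curvature~\cite{Guo}. Ours is $33/23=1.434\ldots$. Smaller exponents are known for rational ellipsoids~\cite{CCU} and for ellipsoids of revolution~\cite{Chamizo}, but an optimiser need not be of either kind.

We do not determine the true rate for $n\leq4$, and we have no new upper bound for $n=2$. For $n=4$ see Remark~\ref{R:four}.

Section~\ref{S:prelim} contains the estimates for the counting functions and the construction of the competitor. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S:main}, and Theorems~\ref{T3} and~\ref{T4} in Section~\ref{S:low}. An exponential sum estimate is deferred to the appendix.

\section{Preliminaries}\label{S:prelim}

We write $e(z)=e^{2\pi iz}$ and $\hat f(\xi)=\int f(z)e(-z\cdot\xi)\,dz$. The fractional part of $y$ is $\{y\}$, and its distance from $\Z$ is $\|y\|$. Implied constants depend only on $n$ and on parameters that have been fixed. Let $\cH=\{\beta\in\R^n:\sum_j\beta_j=0\}$. For $\beta\in\cH$, let $R(\beta)$ be the cuboid with $\alpha_j=e^{\beta_j}$, so that $\delta(R(\beta))=|\beta|_\infty$. Finally, put $\kappa=n\omega_n/2$.

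\subsection{Asymptotics for the eigenvalue counting functions}
Let $\sigma=-1$ in the Dirichlet case and $\sigma=+1$ in the Neumann case. Let $N^\sigma(x,R)$ be the number of eigenvalues of $R$ not exceeding $\pi^2x$. Put
\[
W^\sigma(x)=\omega_nx^{n/2}+\sigma n\omega_{n-1}x^{(n-1)/2}+\tbinom n2\omega_{n-2}x^{n/2-1},\qquad
D(R)=\omega_{n-1}\Bigl(\sum_ja_j^{-1}-n\Bigr).
\]
Since $\sum_j a_j^{-1}-n=\sum_j(a_j^{-1}-1-\log a_j^{-1})$, we have $D(R)\asymp\delta(R)^2$ when $\delta(R)\leq1/2$.

\begin{lemma}\label{L:count}
Let $n\geq2$. For $x\geq1$ and $\delta(R)\leq1/2$,
\[
2^nN^\sigma(x,R)=W^\sigma(x)+\sigma D(R)x^{(n-1)/2}+P(x,R)+O\bigl((\delta(R)+x^{1/n-1/2})x^{n/2-1}\bigr).
\]
\end{lemma}

\begin{proof}
By symmetry,
\[
2^nN^\sigma(x,R)=\sum_{m\in\Z^n,\ F_R(m)\leq x}\ \prod_{j=1}^n(1+\sigma\mathbf 1_{m_j=0}).
\]
Expand the product. The constant term gives $\omega_nx^{n/2}+P(x,R)$. By~\eqref{theta} with the classical exponent in dimension $n-1$, the number of points with $m_j=0$ is $\omega_{n-1}a_j^{-1}x^{(n-1)/2}+O(x^{(n-3)/2+1/n})$. For $i\neq j$, the number with $m_i=m_j=0$ is $\omega_{n-2}(a_ia_j)^{-1}x^{n/2-1}+O(x^{(n-3)/2})$, and $(a_ia_j)^{-1}=1+O(\delta(R))$. All remaining terms are $O(x^{(n-3)/2})$.
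\end{proof}

\subsection{Bounds for the lattice remainder}
Let $P_\eta(y,R)=\frac1{2\eta}\int_{y-\eta}^{y+\eta}P(z,R)\,dz$.

\begin{lemma}\label{L:theta}
Let $x\geq4$ and $\delta(R)\leq1/2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $P(x,R)\ll x^{n/2-1}$ if $n\geq5$, and $P(x,R)\ll x\log^2x$ if $n=4$.
\item If $n\geq5$ and $1\leq\eta\leq x/4$, then $P_\eta(x,R)\ll\eta^{-1/2}x^{n/2-1}+x^{n/4}$.
\item If $n\geq5$, then $P(x,R)=o(x^{n/2-1})$ along any sequence of pairs $(x,R)$ for which $\delta(R)\to0$ and $x\delta(R)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vartheta(s)=\sum_{m\in\Z}e^{-sm^2}$ and $s=1/x+2\pi i\tau$. For $0<\eta\leq x/4$ and $|y-x|\leq\eta$, Laplace inversion gives
\begin{equation}\label{laplace}
P_\eta(y,R)=\int_\R\Bigl(\prod_j\vartheta(\alpha_js)-\Bigl(\frac\pi s\Bigr)^{n/2}\Bigr)e^{ys}\,\frac{\sinh\eta s}{\eta s}\,\frac{d\tau}s .
\end{equation}
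Here $e^{ys}\sinh(\eta s)/(\eta s)\ll\min(1,|\eta\tau|^{-1})$.

If $|\tau|\leq x^{-1/2}$, then $\operatorname{Re}(1/s)=1/(x|s|^2)\gg1$. By the identity $\vartheta(s)=(\pi/s)^{1/2}\vartheta(\pi^2/s)$, the integrand is then
\[
\ll|s|^{-n/2-1}e^{-c/(x|s|^2)}\ll x^{n/4+1/2}.
\]
So this range contributes $O(x^{n/4})$. The term $(\pi/s)^{n/2}$ on $|\tau|>x^{-1/2}$ also contributes $O(x^{n/4})$.

To bound the theta functions, put
\[
h(\tau)=\max_{q\in\N,\ a\in\Z}\,(q+x|q\tau-a|)^{-1/2}.
\]
Given $\alpha\in[\frac12,2]$ and $\tau$, Dirichlet's theorem provides coprime $a,q$ with $q\leq x^{1/2}$ and $|q\alpha\tau-a|\leq x^{-1/2}$. With $w=\alpha s-2\pi ia/q$, Poisson summation gives
\[
\vartheta(\alpha s)=\frac1q\Bigl(\frac\pi w\Bigr)^{1/2}\sum_{l\in\Z}e^{-\pi^2l^2/(q^2w)}\sum_{m=1}^qe\Bigl(\frac{lm-am^2}q\Bigr).
\]
The Gauss sums have modulus at most $\sqrt{2q}$, and $\operatorname{Re}(1/(q^2w))\gg1$. Hence $\vartheta(\alpha s)\ll|qw|^{-1/2}\ll x^{1/2}h(\alpha\tau)$. Letting $V$ run over the numbers $2^ix^{-1/2}$, $i\geq0$, we obtain
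\begin{equation}\label{dyadic}
P_\eta(y,R)\ll x^{n/4}+x^{n/2}\sum_V\min\Bigl(1,\frac1{\eta V}\Bigr)I(V),\qquad I(V)=\frac1V\int_V^{2V}\prod_jh(\alpha_j\tau)\,d\tau .
\end{equation}

We next study $h$ on $J_V=[V/2,4V]$. Suppose that $\tau\in J_V$ and $h(\tau)^{-2}\leq Y<x^{1/2}/2$. Then there are $q\leq Y$ and $a$ with $|q\tau-a|\leq Y/x<V/2$, which forces $1\leq a\leq5qV$. Therefore
\[
|\{\tau\in J_V:h(\tau)^{-2}\leq Y\}|\leq\sum_{q\leq Y}5qV\frac{2Y}{qx}\ll\frac{VY^2}x .
\]
The final bound is trivially true for $Y\geq x^{1/2}/2$. The same argument shows that $h^{-2}\geq\min(x^{1/2}/2,1/(5V))=1/(5V)$ on $J_V$, so $h^2\leq\min(1,5V)$ there. Integrating the distribution function, we find
\begin{equation}\label{moments}
\frac1V\int_{J_V}h^p\,d\tau\ll_p\frac{\min(1,V)^{(p-4)/2}}x\quad(p>4),\qquad\frac1V\int_{J_V}h^4\,d\tau\ll\frac{\log x}x .
\end{equation}
By H\"older's inequality, $I(V)\ll x^{-1}\min(1,V)^{1/2}$ for $n\geq5$, and $I(V)\ll x^{-1}\log x$ for $n=4$. Inserting this in~\eqref{dyadic} proves (b). Since the number of lattice points increases with $x$,
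\begin{equation}\label{unsmooth}
|P(x,R)|\leq\max_\pm|P_\eta(x\pm\eta,R)|+O(\eta x^{n/2-1}).
\end{equation}
Taking $\eta=1$ proves (a).

For (c), fix $\eta\in(0,1)$ and put $T=\eta^{-2}$. The terms of~\eqref{dyadic} with $V\notin[1/T,T]$ contribute $O(\eta x^{n/2-1})$, with a constant independent of $\eta$. We claim that along the given sequence
\begin{equation}\label{minh}
\sup_{1/T\leq\tau\leq2T}\ \min_jh(\alpha_j\tau)\to0 .
\end{equation}
If not, there is a fixed $Y$ such that, along a subsequence, we can find $\tau\in[1/T,2T]$ and fractions $r_1,\dots,r_n$ with denominators at most $Y$ and $|\alpha_j\tau-r_j|\leq Y/x$. As $\delta(R)\to0$, the differences $r_i-r_j$ tend to zero, so they eventually vanish. Then $|\alpha_i-\alpha_j|\leq2TY/x$ for all $i,j$. Since $\prod_j\alpha_j=1$, this makes $x\delta(R)$ bounded, a contradiction.

Now use $\prod_jh_j\leq(\min_jh_j)^{1/2}\sum_jh_j^{n-1/2}$, where $h_j=h(\alpha_j\tau)$. By~\eqref{minh} and~\eqref{moments} with $p=n-\frac12>4$, we have $I(V)=o(1/x)$ for the boundedly many $V\in[1/T,T]$. Hence~\eqref{unsmooth} gives $\limsup x^{1-n/2}|P(x,R)|\ll\eta$, and $\eta$ is arbitrary.
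\end{proof}

\subsection{Precise asymptotics near the cube}
For the rest of this section $n\geq5$. Let $r_n(l)$ be the number of $m\in\Z^n$ with $|m|^2=l$. Let $\nu_l$ be the uniform probability measure on the corresponding unit vectors $m/\sqrt l$, and let $\nu$ be normalised surface measure on $S^{n-1}$. For a fraction $r=a/q$ in lowest terms, put $\gamma(r)=q^{-1}\sum_{m=1}^qe(-rm^2)$, so that $|\gamma(r)|\leq(2/q)^{1/2}$.

We use two classical theorems. The first is Hardy's formula (see \cite[Chapter~2]{Vaughan}): as $l\to\infty$,
\begin{equation}\label{hardy}
r_n(l)=\kappa l^{n/2-1}(\mathfrak S(l)+o(1)),\qquad\mathfrak S(l)=\sum_{q\geq1}\ \sum_{\substack{a\bmod q\\(a,q)=1}}\gamma(a/q)^ne(al/q)\asymp1 .
\end{equation}
The second is Pommerenke's theorem~\cite{Pom} that $\nu_l\to\nu$ weakly as $l\to\infty$.

For $\beta\in\cH$ and $u\in S^{n-1}$, write $\beta[u]=\sum_j\beta_ju_j^2$. If $\beta\neq0$, this is a non-constant analytic function on the sphere, so its level sets are $\nu$-null. Hence, for each compact $\cK\subset\cH\setminus\{0\}$,
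\begin{equation}\label{equi}
\lim_{l\to\infty}\nu_l\{\beta[u]\leq z\}=\nu\{\beta[u]\leq z\},\qquad\lim_{\eta\to0}\nu\{|\beta[u]-z|\leq\eta\}=0,
\end{equation}
uniformly in $\beta\in\cK$ and $z\in\R$. The uniformity follows by compactness: if $(\beta',z')$ is close enough to $(\beta,z)$, then $\{\beta'[u]\leq z'\}$ lies between the two sets $\{\beta[u]\leq z\pm\eps\}$. By~\eqref{equi}, adding a uniformly $o(1)$ function to $\beta[u]$ changes the $\nu$- and $\nu_l$-measures of $\{\beta[u]\leq z\}$ by $o(1)$.

Define $\Psi=\sum_{q\geq1}\Psi_q$, where
\[
\Psi_1(y)=\tfrac12-\{y\},\qquad\Psi_q(y)=\sum_{\substack{a\bmod q\\(a,q)=1}}\gamma(a/q)^n\,\frac{e(a\lfloor y\rfloor/q)}{1-e(-a/q)}\quad(q\geq2).
\]
Each $\Psi_q$ is real, has period $q$ and mean zero, and is $O(q^{1-n/2}\log2q)$. So the series converges uniformly. The function $\Psi$ is bounded and right-continuous, has slope $-1$ between consecutive integers, and jumps by $\mathfrak S(l)$ at the integer $l$. For $y\in\R$ and $\beta\in\cH$, put
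\[
G(y,\beta)=\int_{S^{n-1}}\Psi(y-\beta[u])\,d\nu(u).
\]

\begin{lemma}\label{L:profile}
Let $\cK\subset\cH\setminus\{0\}$ be compact. As $x\to\infty$, uniformly for $\beta\in\cK\cup\{0\}$,
\[
P(x,R(\beta/x))=\kappa x^{n/2-1}\bigl(G(x,\beta)+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
First let $\beta=0$, and fix $\eta\geq1$. By~\eqref{hardy}, uniformly for $|z|\leq\eta$,
\[
P(x+z,Q)-P(x,Q)=\kappa x^{n/2-1}\bigl(\Psi(x+z)-\Psi(x)+o(1)\bigr).
\]
Average over $z\in[-\eta,\eta]$ and apply Lemma~\ref{L:theta}(b). This gives
\[
\frac{P(x,Q)}{\kappa x^{n/2-1}}-\Psi(x)=-\frac1{2\eta}\int_{-\eta}^\eta\Psi(x+z)\,dz+O(\eta^{-1/2})+o(1).
\]
As $\eta\to\infty$, the average on the right tends to zero uniformly in $x$, because $\Psi$ is a uniform limit of periodic functions of mean zero. This proves the case $\beta=0$.

Now let $\beta\in\cK$ and $R=R(\beta/x)$. For $u\in S^{n-1}$ put $X(u)=x/F_R(u)$, so that $X(u)=x-\beta[u]+O(1/x)$. Sorting lattice points by their length,
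\[
\#\{m\in\Z^n:F_R(m)\leq x\}=1+\sum_{l\geq1}r_n(l)\,\nu_l\{u:l\leq X(u)\}.
\]
The set on the right is empty or the whole sphere unless $l=x+O(1)$. By~\eqref{hardy} and~\eqref{equi}, we may therefore replace $\nu_l$ by $\nu$ at a cost of $o(x^{n/2-1})$. The right-hand side then becomes $\int(\omega_nX^{n/2}+P(X,Q))\,d\nu$. In polar coordinates, $\int\omega_nX^{n/2}\,d\nu$ is the volume $\omega_nx^{n/2}$ of the ellipsoid. So, by the case $\beta=0$,
\[
P(x,R)=\kappa x^{n/2-1}\Bigl(\int\Psi(X(u))\,d\nu(u)+o(1)\Bigr).
\]
Finally, $\Psi(X(u))=\Psi(x-\beta[u])+O(1/x)$ unless $x-\beta[u]$ is within $O(1/x)$ of an integer. By~\eqref{equi}, the exceptional $u$ have measure $o(1)$.
\end{proof}

\subsection{Construction of a competitor}

\begin{lemma}\label{L:gain}
There are $c>0$ and a compact set $\cK\subset\cH\setminus\{0\}$ with the following property. For every $y\in\R$ and each $\sigma=\pm1$, there is $\beta\in\cK$ with $\sigma G(y,\beta)\leq-c$.
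\end{lemma}

\begin{proof}
We use the vectors $\beta^s=s(n-1,-1,\dots,-1)$, $s\neq0$, for which $\beta^s[u]=s(nu_1^2-1)$. Under $\nu$, the variable $nu_1^2$ has density $f(z)=bz^{-1/2}(1-z/n)^{(n-3)/2}$ on $(0,n)$, with $b>0$. Since $n\geq5$, both
\[
f(z)-bz^{-1/2}\mathbf 1_{z>0}\qquad\text{and}\qquad(zf(z))'-\tfrac12bz^{-1/2}\mathbf 1_{z>0}
\]
have bounded variation on $\R$ and vanish at infinity. Also, $-\xi\hat f'(\xi)$ is the Fourier transform of the integrable function $(zf)'$. Evaluating the Fresnel integral, we obtain
\begin{equation}\label{fhat}
\hat f(\xi)=\frac{b\,e^{-i\pi\sgn(\xi)/4}}{(2|\xi|)^{1/2}}+O(|\xi|^{-1}),\qquad|\hat f(\xi)|+|\xi\hat f'(\xi)|\ll\min(1,|\xi|^{-1/2}).
\end{equation}

For $r=a/q\neq0$ in lowest terms, put $c_r=\gamma(r)^n/(2\pi ir)$, so that $c_r\ll q^{1-n/2}/|a|$. Taking the distributional derivative of $\Psi_q$ shows that its Fourier series is $\sum c_re(ry)$, summed over the non-zero $r$ with denominator $q$. As $\Psi_q$ has bounded variation over a period, this series converges boundedly to $\Psi_q$ away from the integers. Hence
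\begin{equation}\label{Gseries}
G(y,\beta^s)=\sum_{r\in\mathbb Q\setminus\{0\}}c_r\,e(r(y+s))\,\hat f(rs),
\end{equation}
and the series converges absolutely by~\eqref{fhat}.

Let $L$ be a product, possibly empty, of distinct primes congruent to $1$ modulo $4$. Let $J$ be a large integer and $S=JL$. We average~\eqref{Gseries} over the $J$ numbers $s$ satisfying
\[
y+s\in L\Z,\qquad S\leq\sigma s<2S .
\]
By partial summation and~\eqref{fhat}, the average of $e(r(y+s))\hat f(rs)$ is
\begin{equation}\label{avg}
\ll\min\bigl(1,|rS|^{-1/2}\bigr)\min\bigl(1,(J\|Lr\|)^{-1}\bigr),
\end{equation}
with a constant depending only on $n$. We split the frequencies $r$ into three classes. All the estimates below are uniform in $y$.

\emph{Frequencies $r\in L^{-1}\Z$.} Here $e(r(y+s))=1$. The denominator $q$ divides $L$, so $q\equiv1\pmod4$. Thus $\gamma(\pm a/q)=(\frac aq)q^{-1/2}$, where $(\frac aq)$ is the Jacobi symbol. Pairing $r$ with $-r$ and using~\eqref{fhat}, we see that for each of our $s$ these terms of~\eqref{Gseries} sum to
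\[
-\frac{\sigma b}{\pi(2|s|)^{1/2}}\sum_{q\mid L}q^{(3-n)/2}\sum_{a\geq1}\Bigl(\frac aq\Bigr)^na^{-3/2}+O_L(S^{-1}).
\]
By its Euler product, the inner sum is at least $\prod_p(1+p^{-3/2})^{-1}>0$.

\emph{Frequencies $r\notin L^{-1}\Z$ with $|r|>1/(2L)$.} We have
\[
\sum_{|r|>1/(2L)}|c_r||r|^{-1/2}\ll\sum_qq^{(3-n)/2}\sum_{a>q/(2L)}a^{-3/2}\ll L^{1/2}\sum_qq^{1-n/2}<\infty .
\]
For each $r$ in this class, the last factor of~\eqref{avg} tends to zero as $J\to\infty$. By dominated convergence, the class contributes $o(S^{-1/2})$ as $J\to\infty$ with $L$ fixed.

\emph{Frequencies $0<|r|\leq1/(2L)$.} Here $J\|Lr\|=|r|S$, so the contribution is
\[
\ll\sum_{a\geq1}\frac1a\sum_{q\geq1}q^{1-n/2}\min\Bigl(1,\Bigl(\frac q{aS}\Bigr)^{3/2}\Bigr)\ll
\begin{cases}S^{-1/2},&n=5,\\ S^{-1},&n\geq6,\end{cases}
\]
with constants independent of $L$.

Altogether, as $J\to\infty$, the average of $\sigma G(y,\beta^s)$ is at most
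\[
S^{-1/2}\Bigl(-c_1\sum_{q\mid L}q^{(3-n)/2}+C_1\mathbf 1_{n=5}+o(1)\Bigr),
\]
where $c_1,C_1>0$ depend only on $n$. If $n\geq6$, take $L=1$. If $n=5$, the sum over $q$ equals $\prod_{p\mid L}(1+1/p)$. Since $\sum_{p\equiv1\,(4)}1/p$ diverges, we can fix $L$ so that this product exceeds $2C_1/c_1$. In both cases we can then fix $J$ so that the average is at most $-c<0$ for all $y$. The lemma follows with $\cK=\{\beta^s:S\leq|s|\leq2S\}$.
\end{proof}

\section{Geometric convergence \& sharpness}\label{S:main}

We first express optimality in terms of $P$, for any $n\geq2$. Let $\pi^2x_k$ be the optimal eigenvalue, so that $x_k\asymp k^{2/n}$. Put $y_k=x_k-\sigma/x_k$ and $z_k=x_k+\sigma/x_k$. For every cuboid $R$ we have
\[
N^-(z_k,R)<k\leq N^-(y_k,R_k),\qquad\text{respectively}\qquad N^+(y_k,R_k)\leq k<N^+(z_k,R).
\]
In both cases $\sigma N^\sigma(y_k,R_k)\leq\sigma N^\sigma(z_k,R)$. We know from~\eqref{GL} that $\delta(R_k)\to0$, and clearly $W^\sigma(y_k)-W^\sigma(z_k)\ll x_k^{n/2-2}$. So for large $k$ and $\delta(R)\leq1/2$, Lemma~\ref{L:count} gives
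\begin{equation}\label{compare}
\begin{split}
D(R_k)y_k^{(n-1)/2}+\sigma P(y_k,R_k)\leq{}&D(R)z_k^{(n-1)/2}+\sigma P(z_k,R)\\
&+O\bigl((\delta(R_k)+\delta(R)+x_k^{1/n-1/2})x_k^{n/2-1}\bigr).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose that $x_k\delta(R_k)\to\infty$ along a subsequence, for some choice of optimisers. By Lemma~\ref{L:theta}(c), $P(y_k,R_k)=o(x_k^{n/2-1})$. Since $D(R_k)\geq0$, the left-hand side of~\eqref{compare} is at least $-o(x_k^{n/2-1})$.

By Lemma~\ref{L:gain}, there is $\beta$ in a fixed compact subset of $\cH\setminus\{0\}$ with $\sigma G(z_k,\beta)\leq-c$. Take $R=R(\beta/z_k)$. Then $\delta(R)\ll x_k^{-1}$ and $D(R)\ll x_k^{-2}$. By Lemma~\ref{L:profile}, the right-hand side of~\eqref{compare} is at most $(-\kappa c+o(1))x_k^{n/2-1}$. This is a contradiction. Hence $\delta(R_k)\ll1/x_k\ll k^{-2/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
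Let $\pi^2l$ be the eigenvalue of $Q$ with index $k$. Then $l=l(k)$ is an integer and $l\asymp k^{2/n}$. Let $\mathcal C_l$ be the set of $m\in\N^n$, respectively $m\in(\N\cup\{0\})^n$, with $|m|^2=l$, and let $M_l=\#\mathcal C_l$. Since $\nu_l\to\nu$, only $o(r_n(l))$ of the points with $|m|^2=l$ have a zero coordinate. So $M_l\sim2^{-n}r_n(l)\asymp l^{n/2-1}$, and~\eqref{equi} also holds for the uniform measure on $l^{-1/2}\mathcal C_l$.

We record the position of $k$ within this multiple eigenvalue by
\[
\varrho(k)=\frac{k-N^-(l-1,Q)}{M_l},\qquad\text{respectively}\qquad\varrho(k)=\frac{N^+(l,Q)-k}{M_l}.
\]
For fixed $l$, this takes each of the values $1/M_l,2/M_l,\dots,1$ once. As $M_l\to\infty$ and $M_l=o(k)$, the sequence $\varrho(k)$ is equidistributed in $[0,1]$. Put
\[
\varrho_n=\max\bigl\{\nu\{\beta[u]\leq0\}:\beta\in\cH,\ |\beta|_\infty=1\bigr\}.
\]
The maximum exists by~\eqref{equi}. We have $\varrho_n<1$ because each $\beta[u]$ takes positive values, and $\varrho_n\geq1/2$ by the symmetry $\beta\mapsto-\beta$.

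\emph{Step 1: cuboids very close to $Q$.} Let $0<\delta\leq1/(8l)$ and $R=R(-\sigma\delta\beta)$, where $|\beta|_\infty=1$. Then $|F_R(m)-|m|^2|\leq|m|^2/(4l)$. So the values of $F_R$ on $\mathcal C_l$ lie above its values on $|m|^2<l$ and below its values on $|m|^2>l$. The eigenvalue of $R$ with index $k$ is therefore $\pi^2$ times the $\varrho(k)M_l$-th smallest (Dirichlet) or largest (Neumann) value of $F_R$ on $\mathcal C_l$.

Let $z\geq0$. It follows that $R$ improves on the eigenvalue of $Q$ by at least $\pi^2l\delta z$ if and only if a proportion at least $\varrho(k)$ of the points $u\in l^{-1/2}\mathcal C_l$ satisfy
\[
-\sigma(F_R(u)-1)/\delta\leq-z .
\]
The left-hand side is $\beta[u]+O(1/l)$. By~\eqref{equi}, the proportion is $\nu\{\beta[u]\leq-z\}+o(1)$, uniformly in $\beta$, $\delta$ and $z$. For fixed $\eps>0$ and large $k$, this has two consequences.
\begin{enumerate}[label=(\Alph*)]
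\item If $\varrho(k)\geq\varrho_n+\eps$, then every $R$ with $0<\delta(R)\leq1/(8l)$ is strictly worse than $Q$.
\item If $\varrho(k)\leq\varrho_n-\eps$, then $\Delta_k\gg_\eps1$.
\end{enumerate}
For (A), take $z=0$. For (B), fix $\beta$ and $z>0$ with $\nu\{\beta[u]\leq-z\}>\varrho_n-\eps/2$, and take $\delta=1/(8l)$. This gives $\Delta_k\geq\pi^2z/8$.

Part (i) follows from (B),~\eqref{gap} and the equidistribution of $\varrho(k)$. Part (ii) follows in the same way from (A) and (B), applied with $\eps/2$.

\emph{Step 2: optimality of the cube.} By Theorem~\ref{T1}, there is $C\geq1$ such that every optimiser satisfies $\delta(R_k)\leq C/l$ for large $k$. Let $\cK=\{\beta\in\cH:1/9\leq|\beta|_\infty\leq C\}$. By continuity, compactness and periodicity in $y$,
\[
2c_0:=\min_{y\in\R,\ \beta\in\cK}\int\|y-\beta[u]\|\,d\nu(u)>0 .
\]
Since $\Psi$ has slope $-1$ between integers, $\inf\Psi+\|y\|\leq\Psi(y)\leq\sup\Psi-\|y\|$. Hence
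\begin{equation}\label{strict}
\inf\Psi+2c_0\leq G(y,\beta)\leq\sup\Psi-2c_0\qquad(y\in\R,\ \beta\in\cK).
\end{equation}

Put $w_l=l$ in the Dirichlet case and $w_l=l-1/l$ in the Neumann case. The supremum of $\Psi$ is approached by its values at integers, and the infimum by its left limits at integers. Moreover, $\Psi$ is a uniform limit of functions with integer periods. So for all large $l$ in a suitable arithmetic progression,
\[
\Psi(w_l)\geq\sup\Psi-c_0,\qquad\text{respectively}\qquad\Psi(w_l)\leq\inf\Psi+c_0 .
\]
Take such an $l$, and any $R$ with $1/(8l)\leq\delta(R)\leq C/l$. Then $R=R(\beta/w_l)$ with $\beta\in\cK$. Lemmas~\ref{L:count} and~\ref{L:profile} and~\eqref{strict} give
\[
\sigma\bigl(N^\sigma(w_l,R)-N^\sigma(w_l,Q)\bigr)\geq2^{-n}\kappa l^{n/2-1}(c_0+o(1))\geq\eps_0M_l+1
\]
for some fixed $\eps_0\in(0,(1-\varrho_n)/2]$.

Suppose now that $l(k)=l$ and $\varrho(k)\geq1-\eps_0$. In the Dirichlet case, $k\geq N^-(l,Q)-\eps_0M_l>N^-(l,R)$, so $\lambda_k(R)>\pi^2l$. In the Neumann case, $k\leq N^+(w_l,Q)+\eps_0M_l<N^+(w_l,R)$, so $\mu_k(R)<\pi^2l$. In either case $R$ is strictly worse than $Q$. Together with (A), this shows that $Q$ is the only optimiser.

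There are $\gg X^{n/2}$ such $k$ with $l(k)\leq X$, out of $O(X^{n/2})$ in all. So they form a set of positive lower density.
\end{proof}

\section{Dimensions two, three \& four}\label{S:low}

For $n\leq4$, the remainder $P(x,Q)$ is occasionally much larger than $x^{n/2-1}$, with either sign. The following lemma shows that a small deformation always avoids these large values.

\begin{lemma}\label{L:average}
Let $n\geq2$ and $\sigma=\pm1$. For every large $x$ there are $x'=x+O(1)$ and a cuboid $R$ with $\delta(R)\ll x^{-1/2}$ such that $\sigma P(x',R)\leq Cx^{(n-1)/4}$, where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $t=x^{1/2}$. For $(v,w)$ in the unit ball of $\cH\times\R$, consider the ellipsoid with semi-axes $b_j=t+v_j+w/t$. It equals $\{F_R\leq x'\}$, where $x'=(\prod_jb_j)^{2/n}$ and $\delta(R)\ll1/t$. Since $\sum_jv_j=0$, we have $x'=x+O(1)$. It suffices to show that the mean of $P(x',R)$ against a fixed smooth probability density $\chi(v,w)$, supported in this ball, is $O(t^{(n-1)/2})$.

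The mean of the indicator functions of these ellipsoids is continuous and compactly supported. Let $B$ be the unit ball of $\R^n$. By Poisson summation, the mean of $P$ equals
\begin{equation}\label{poisson}
\sum_{m\neq0}\int\chi(v,w)\Bigl(\prod_jb_j\Bigr)\widehat{\mathbf 1_B}(b_1m_1,\dots,b_nm_n)\,dv\,dw,
\end{equation}
provided that this series converges absolutely. For $|\xi|\geq1$, the asymptotics of Bessel functions give $\widehat{\mathbf 1_B}(\xi)=\sum_\pm e(\pm|\xi|)A_\pm(|\xi|)$, with $A_\pm^{(i)}(\rho)\ll_i\rho^{-(n+1)/2-i}$.

The phase $\Phi=(\sum_jb_j^2m_j^2)^{1/2}$ satisfies
\[
\partial\Phi/\partial b_j=b_jm_j^2/\Phi=m_j^2/|m|+O(|m|/t).
\]
Its derivatives of order at least two in $(v,w)$ are $O(|m|/t)$, and $\partial_w\Phi\asymp|m|/t$. The projection of the vector $(m_j^2/|m|)_j$ onto $\cH$ has length comparable to $d(m)=\max_j|m_j|-\min_j|m_j|$. Thus $|\nabla_{v,w}\Phi|\asymp d(m)+|m|/t$.

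Integrating by parts $n$ times when $d(m)\geq1$, we find that the $m$-th term of~\eqref{poisson} is
\[
\ll t^{(n-1)/2}|m|^{-(n+1)/2}(1+d(m))^{-n}.
\]
There are $O((1+d)^{n-2})$ vectors $m$ with $d(m)=d$ and a given value of $\max_j|m_j|$. So the series converges absolutely and is $O(t^{(n-1)/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
For each sign $\sigma$ it is known that
\begin{gather*}
\limsup_{x\to\infty}\frac{\sigma P(x,Q)}{x^{1/4}}=\infty\quad(n=2),\qquad
\limsup_{x\to\infty}\frac{\sigma P(x,Q)}{(x\log x)^{1/2}}>0\quad(n=3),\\
\limsup_{x\to\infty}\frac{\sigma P(x,Q)}{x\log\log x}>0\quad(n=4).
\end{gather*}
These follow from results of Hardy and of Corr\'adi and K\'atai for $n=2$, of Szeg\H o and Tsang for $n=3$, and of Adhikari and P\'etermann for $n=4$; see \cite[(1.8), (1.10), (2.9), (2.12)]{IKKN}.

Let $x\to\infty$ along a sequence realising the upper limit. Put $E=\sigma P(x,Q)$, $h=Ex^{1-n/2}/(2\kappa)$ and $k=N^\sigma(x,Q)-\sigma$. Then
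\[
k\asymp x^{n/2},\qquad g_n(k)\ll h\ll x^{1/2},\qquad x^{(n-1)/4}+x^{n/2-1}=o(E).
\]
Apply Lemma~\ref{L:average} at $x+\sigma h$, obtaining $x'=x+\sigma h+O(1)$ and $R$. Since $\sigma(W^\sigma(x')-W^\sigma(x))=E/2+o(E)$, Lemma~\ref{L:count} gives
\[
2^n\sigma N^\sigma(x',R)\leq\sigma W^\sigma(x)+\tfrac12E+o(E),\qquad2^n\sigma k=\sigma W^\sigma(x)+E+o(E).
\]
Hence $\sigma N^\sigma(x',R)<\sigma k$ for large $x$. In the Dirichlet case this gives $\lambda_k(R)\leq\pi^2x'$, whereas $\lambda_k(Q)>\pi^2x$. In the Neumann case it gives $\mu_k(R)>\pi^2x'$, whereas $\mu_k(Q)\leq\pi^2x$. Thus $\Delta_k\geq\pi^2h-O(1)\gg g_n(k)$. The bound for $a_{n,k}^*$ follows from~\eqref{gap}.
\end{proof}

\begin{remark}\label{R:four}
For $n=4$, taking $R=Q$ in~\eqref{compare} and using Lemma~\ref{L:theta}(a) gives $a_{4,k}^*=1+O(k^{-1/8}\log k)$. This is better than the rate $k^{-3/40}$ obtained in~\cite{GL}, but it is only their argument combined with a classical type of lattice point bound.
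\end{remark}

\begin{proof}[Proof of Theorem~\ref{T4}]
By~\eqref{GL} it suffices to prove the first assertion, and by scaling we may assume $a_1a_2a_3=1$. We must count the points of the lattice $\Gamma=\{(m_j/a_j)_j:m\in\Z^3\}$ in the ball $tB$. The dual lattice is $\Gamma^*=\{(a_jm_j)_j:m\in\Z^3\}$.

Let $\chi$ be a smooth radial probability density supported in $B$. Put $\eta=t^{-13/23}$ and $\chi_\eta=\eta^{-3}\chi(\cdot/\eta)$. Then $\mathbf 1_{(t-\eta)B}*\chi_\eta\leq\mathbf 1_{tB}\leq\mathbf 1_{(t+\eta)B}*\chi_\eta$. We have
\[
\widehat{\mathbf 1_{tB}}(\xi)=-\frac{t\cos(2\pi t|\xi|)}{\pi|\xi|^2}+O(|\xi|^{-3}).
\]
Poisson summation therefore gives
\[
P(t^2,R)\ll t^2\eta+\log t+t\max_{t'=t\pm\eta}\Bigl|\sum_{\xi\in\Gamma^*\setminus\{0\}}\frac{\hat\chi(\eta\xi)}{|\xi|^2}e(t'|\xi|)\Bigr| .
\]
Split the sum by a smooth dyadic partition of unity into ranges $M\leq|\xi|\leq4M$. The ranges with $M>t^\eps/\eta$ are negligible by the rapid decay of $\hat\chi$. Each of the others is $M^{-2}$ times a sum of the kind in Proposition~\ref{P:exp}, which applies for small $\eps$ because $13/23<5/7$. Hence
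\[
P(t^2,R)\ll t^2\eta+t^{19/16+2\eps}\eta^{-7/16}\ll t^{33/23+2\eps},
\]
locally uniformly in the $a_j$.
\end{proof}

\appendix
\section{A three-dimensional exponential sum}

In this appendix $a_1,a_2,a_3$ lie in a fixed compact subset of $(0,\infty)$. Constants may depend on this set and on $\eps$, and the value of $\eps$ may change from line to line.

\begin{proposition}\label{P:exp}
Let $w$ be a smooth function supported in $[1,16]$ with $w,w',w''\ll1$. Let $t$ be large, $1\ll M\leq t^{5/7}$, and $K(y)=w(y/M^2)e(t\sqrt y)$. Then
\[
\sum_{m\in\Z^3}K(a_1^2m_1^2+a_2^2m_2^2+a_3^2m_3^2)\ll t^{3/16+\eps}M^{39/16}.
\]
\end{proposition}

For $M\leq t^{1/3}$ the trivial bound $M^3$ suffices. So assume $M>t^{1/3}$, and put
\[
H=\eps_1(tM)^{1/4},\qquad\Lambda=tH/M^2,
\]
where $\eps_1$ is a sufficiently small constant. Then $1\leq H\leq\eps_1M$ and $\Lambda\gg1$.

Let $I$ be a set of at most $H$ consecutive positive integers $c\asymp M$. Write $y_c=a_3^2c^2$, fix $c_0\in I$, and let $U=\{u:M^2/2\leq u+y_{c_0}\leq17M^2\}$. Since $y_c-y_{c_0}\ll HM\leq\eps_1M^2$, every function $K(\cdot+y_c)$ with $c\in I$ is supported in $U$.

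\begin{lemma}\label{L:fourth}
Let $w_c$, $c\in I$, be smooth functions on $U$ with $w_c\ll1$ and $w_c'\ll M^{-2}$. Then
\[
\int_U\Bigl|\sum_{c\in I}w_c(u)e(t\sqrt{u+y_c})\Bigr|^4du\ll t^\eps M^2H^2 .
\]
\end{lemma}

\begin{proof}
Expand the fourth power. Write $\phi(z)=t\sqrt z$, and abbreviate $y_{c_i}$ to $y_i$. The quadruple $(c_1,\dots,c_4)\in I^4$ gives an oscillatory integral with phase
\[
\Phi(u)=\phi(u+y_1)+\phi(u+y_2)-\phi(u+y_3)-\phi(u+y_4).
\]
Put
\[
X=y_1+y_2-y_3-y_4,\qquad Y=(y_3-y_1)(y_4-y_1),\qquad T=\frac tM\Bigl(|X|+\frac{|Y|}{M^2}\Bigr).
\]
Adding and subtracting $\phi(u+y_3+y_4-y_1)$ writes $\Phi$ as a first difference plus a second difference. With $z=u+y_1$, the mean value theorem gives
\[
\Phi^{(j)}(u)=X\phi^{(j+1)}(z)(1+O(\eps_1))+Y\phi^{(j+2)}(z)(1+O(\eps_1)),\qquad j=1,2,3.
\]
In particular $M^{2j}\Phi^{(j)}\ll T$. The main terms for $j=1$ and $j=2$ are
\[
-\tfrac14tz^{-3/2}\bigl(X-\tfrac32Y/z\bigr)\qquad\text{and}\qquad\tfrac38tz^{-5/2}\bigl(X-\tfrac52Y/z\bigr).
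\]
The two brackets are independent linear forms in $X$ and $Y/z$. So for small $\eps_1$ we have $M^2|\Phi'|+M^4|\Phi''|\gg T$ on $U$.

Thus $U$ splits into $O(1)$ intervals, on each of which $M^2|\Phi'|\gg T$ or $M^4|\Phi''|\gg T$. By integration by parts and van der Corput's lemma, the integral is $O(M^2(1+T)^{-1/2})$. If $|X|\geq C|Y|/M^2$, with $C$ a large constant, then the first alternative holds on all of $U$, and the integral is $O(M^2(1+T)^{-1})$.

Consider first the quadruples with $|X|\geq C|Y|/M^2$. We have $X=a_3^2\ell$ for an integer $\ell\ll M^2$, and $T\gg|\ell|$ because $t\geq M$. Given $\ell$, $c_3$ and $c_4$, the value of $c_1^2+c_2^2$ is determined, which leaves $O(t^\eps)$ pairs $(c_1,c_2)$. Summing over $\ell$, these quadruples contribute $O(t^\eps M^2H^2)$.

For the remaining quadruples, $h_1=c_3-c_1$ and $h_2=c_4-c_1$ are non-zero, $|Y|\asymp M^2|h_1h_2|$, and $X\ll|h_1h_2|$. Given $c_1$, $h_1$ and $h_2$, there are therefore $O(1+|h_1h_2|/M)$ choices of $c_2$. The contribution is
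\begin{align*}
&\ll M^2H\sum_{1\leq h_1,h_2\leq H}\Bigl(1+\frac{h_1h_2}M\Bigr)\Bigl(\frac M{th_1h_2}\Bigr)^{1/2}\\
&\ll M^2H^2\Bigl(\Bigl(\frac Mt\Bigr)^{1/2}+\frac{H^2}{(tM)^{1/2}}\Bigr)\ll M^2H^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:exp}]
There is a constant $c'>0$ such that every $m$ contributing to the sum has a coordinate of modulus at least $c'M$. Sort the points according to the first such coordinate and its sign, and cut the range of that coordinate into sets $I$ as above. After permuting the indices, the sum is bounded by $O(M/H)$ expressions of the form
\[
\Sigma=\sum_{|m_1|,|m_2|\ll M}|f(a_1^2m_1^2+a_2^2m_2^2)|,\qquad f(u)=\sum_{c\in I}K(u+y_c).
\]

Let $n_j$ be the number of these pairs $(m_1,m_2)$ with $a_1^2m_1^2+a_2^2m_2^2\in[j,j+1)$. Let $d(\ell)$ be the number of solutions of $m^2-m'^2=\ell$ with $|m|,|m'|\ll M$. Then $d(0)\ll M$, and $d(\ell)\ll t^\eps$ for $\ell\neq0$. In the inequality $|a_1^2\ell_1+a_2^2\ell_2|<1$, each of the integers $\ell_1,\ell_2$ determines the other up to $O(1)$ choices. Hence
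\[
\sum_jn_j^{4/3}\leq\sum_jn_j^2\leq\sum_{|a_1^2\ell_1+a_2^2\ell_2|<1}d(\ell_1)d(\ell_2)\ll\sum_\ell d(\ell)^2\ll t^\eps M^2 .
\]

Next put $g(u)=f(u)e(-t\sqrt{u+y_{c_0}})$. On $U$, the function $t(\sqrt{u+y_c}-\sqrt{u+y_{c_0}})$ has first derivative $O(\Lambda)$ and second derivative $O(\Lambda M^{-2})$. So Lemma~\ref{L:fourth} bounds the $L^4$ norms of both $g$ and $g'/\Lambda$. It follows that
\[
\sum_j\sup_{[j,j+1]}|f|^4\leq\|g\|_4^4+4\|g\|_4^3\|g'\|_4\ll t^\eps\Lambda M^2H^2=t^{1+\eps}H^3 .
\]
By H\"older's inequality, $\Sigma\ll t^\eps M^{3/2}(tH^3)^{1/4}$. The whole sum is therefore
\[
\ll t^{1/4+\eps}M^{5/2}H^{-1/4}\ll t^{3/16+\eps}M^{39/16}.\qedhere
\]
\end{proof}

\end{document}
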